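# Intersection points of topological line arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruberman and Starkston proved that the projective plane over a finite field cannot be realized by locally flat 2-spheres in $\mathbb{CP}^2$. Such a plane has as many points as lines. We show that every arrangement with too few points is obstructed: $d$ topological lines, at most half of them concurrent, have at least $c(d/\log d)^{3/2}$ intersection points. In particular, a realizable set of lines in a projective plane of order $q$ has $O(q^{4/3}\log q)$ members. The proof applies a branched double cover to a sub-arrangement, which is found by a variational argument. We also show that the inequality we use cannot yield an exponent larger than $3/2$.

## 1. Introduction

A topological line arrangement is a finite collection of locally flat 2-spheres in $\mathbb{CP}^2$, each homologous to a complex line, any two of which meet once, in the way that complex lines do. Recording which spheres pass through which points gives a combinatorial arrangement. The realization problem asks which combinatorial arrangements arise in this way. An obstruction in this category applies to complex lines as well, and so identifies a feature of incidence geometry that has a purely topological cause.

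A basic measure of the degeneracy of an arrangement of $d$ lines is its number $t$ of intersection points. Unless all the lines are concurrent, $t\ge d$, with equality for finite projective planes [dBE]. Complex arrangements are far from this extreme. If the largest multiplicity of a point is $m$, then $t\geq c\,d(d-m)$. This is Beck's theorem for real lines [Be], and it extends to complex lines through the complex Szemerédi–Trotter theorem [To].

Ruberman and Starkston [RS, Theorem 1.1] showed that the projective plane over a finite field has no topological realization. For odd prime order, they showed that this persists when up to about half of the lines are deleted, provided a certain sub-arrangement is kept [RS, Theorem 5.1]. Aceto and Golla [AG] excluded all finite projective planes, and proved that a topological $(n_k)$-configuration has $n\ge k^2-5$. Aceto, McCoy and Park [AMP] obtained $n\geq k^2$ in the smooth category for $k\ge4$. There are further restrictions when all multiplicities are odd [Go, AG] or have a common divisor [AG].

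Each of these results uses some regularity of the arrangement. In this paper we give an obstruction that depends only on the number of points and the largest multiplicity.

**Theorem 1.1.** *There is an absolute constant $c>0$ with the following property. If a topological arrangement of $d\ge2$ lines has $t$ intersection points and largest multiplicity $m$, then*
$$t\ \ge\ c\,\frac{(d-m)\sqrt d}{(\log d)^{3/2}}.$$

Thus, if at most half of the lines are concurrent, $t$ is at least a constant times $(d/\log d)^{3/2}$. It follows that a large finite plane remains obstructed after almost all of its lines are deleted, no matter which ones.

**Corollary 1.2.** *Suppose that $d$ lines of a projective plane of order $q$, with the concurrences they have in that plane, form a topologically realizable arrangement. Then $d\le C q^{4/3}\log q$, for an absolute constant $C$.*

The topological input is an inequality of Aceto and Golla, obtained from a branched double cover. To describe it, identify each point $P$ with the set of lines through it, and define the *excess* of a set $S$ of lines by
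$$\operatorname{ex}(S)=\sum_P(-1)^{|P\cap S|}\,|P\cap S|.$$
In a realizable arrangement every set has excess at most $4t+4d$ (Proposition 3.1). The difficulty is to find a set of large excess in an arrangement with no algebraic structure. Most of the paper is devoted to this.

**Theorem 1.3.** *There are absolute constants $c_1,c_2>0$ such that the following holds for all large $d$. Consider a combinatorial arrangement of $d$ lines, at most half of them concurrent, with at most $c_1(d/\log d)^{3/2}$ points. Then some set $S$ of lines has*
$$\operatorname{ex}(S)\ge c_2\,\frac{d^{3/2}}{\sqrt{\log d}}.$$

Theorem 1.1 falls short of Beck's bound, and we do not decide whether that bound holds topologically. The inequality we use cannot prove it.

**Theorem 1.4.** *For infinitely many $d$ there is a combinatorial arrangement of $d$ lines, at most half of them concurrent, with $t=O(d^{3/2})$ points, in which every set of lines has excess at most $4t$.*

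So Theorem 1.1 is, up to the logarithmic factor, the best bound that follows from Proposition 3.1. We do not claim that the arrangements in Theorem 1.4 are realizable.

## 2. Combinatorial line arrangements

### 2.1. Definitions

**Definition 2.1.** A *combinatorial line arrangement* consists of a set $[d]=\{1,\dots,d\}$ of *lines* and a family $\mathcal P$ of subsets of $[d]$, called *points*. Each point has at least two elements, and each pair of lines belongs to exactly one point. The *multiplicity* of $P$ is $|P|$. We write $t=|\mathcal P|$.

**Definition 2.2.** A *topological realization* is a collection of $d$ oriented locally flat 2-spheres in $\mathbb{CP}^2$, each in the class of a complex line, which intersect as prescribed by $\mathcal P$. Positivity and transversality are understood in the usual sense that allows blowing up: each intersection point has an oriented chart in which the spheres through it are distinct complex lines through the origin of $\mathbb C^2$.

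All logarithms are natural.

### 2.2. Points of large multiplicity

We record two counting arguments.

**Lemma 2.3.** *Consider subsets of a $k$-element set, each of size greater than $2\sqrt k$, any two of which share at most one element. Their sizes add up to at most $3k/2$.*

*Proof.* Any $j$ of the sets have total size at most $k+\binom j2$. For $j=\lceil\sqrt k\rceil$ this would give $2j\sqrt k<k+j\sqrt k/2$, which is false. So there are fewer than $\sqrt k$ sets, and their total size is at most $k+k/2$. ∎

**Lemma 2.4.** *If some point $P_0$ has multiplicity $m\ge d/2$, then $t\ge d(d-m)/4$.*

*Proof.* Put $e=d-m\le m$, and assume $e>0$. Consider the points $P\ne P_0$ that lie on a line through $P_0$, and let $n_P=|P|-1$ be the number of lines through $P$ that miss $P_0$. Then $\sum n_P=me$ and $\sum n_P(n_P-1)\le e^2$, so $\sum n_P^2\le2me$. By the Cauchy–Schwarz inequality there are at least $me/2$ such points. ∎

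## 3. Parity and branched covers

**Proposition 3.1.** *If an arrangement of $d$ lines with $t$ points is topologically realizable, then $\operatorname{ex}(S)\le4t+4d$ for every $S\subset[d]$.*

The essential case is [AG, Theorem 3.1]. We include its proof for completeness.

*Proof.* First consider a topological arrangement with an even number $s\ge2$ of lines, all of whose $n$ points have even multiplicity. We claim that
$$\sum_P(|P|-4)\le s.\tag{3.1}$$

Blow up all the points to obtain $X=\mathbb{CP}^2\mathbin\# n\overline{\mathbb{CP}}{}^2$. The proper transforms are disjoint and have normal bundles [FQ, §9.3]. Tube them together into a sphere $F$. Its class $sh-\sum_P|P|e_P$ is even, and counting pairs of lines gives
$$[F]^2=s^2-\sum_P|P|^2=s-\sum_P|P|.$$

Let $V$ be the exterior of $F$. By duality, $H_1(V;\mathbb Z_2)\cong\mathbb Z_2$, generated by a meridian. Hence there is a double cover $\widetilde X\to X$ branched along $F$. The transfer sequence of $\widetilde V\to V$ shows that $H_1(\widetilde V;\mathbb Z_2)$ is generated by a meridian of the lift of $F$, so $b_1(\widetilde X)=0$. Therefore $b_2(\widetilde X)=\chi(\widetilde X)-2=2n+2$.

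The signature formula for locally flat branch sets [GKS, Theorem 1] gives
$$\operatorname{sign}(\widetilde X)=2\operatorname{sign}(X)-\tfrac12[F]^2=2-2n-\tfrac12[F]^2.$$
Thus $b_2^-(\widetilde X)=2n+[F]^2/4$. Pulling back cohomology doubles the intersection form, so $b_2^-(\widetilde X)\ge b_2^-(X)=n$. This proves (3.1).

Now let $S$ be a nonempty set of lines of even size, and discard the other spheres. At each point where $r=|P\cap S|\ge3$ is odd, push one sphere slightly off the point inside a chart. This leaves a point of multiplicity $r-1$ and creates $r-1$ double points. Together they contribute
$$(r-5)-2(r-1)=-r-3$$
to the left side of (3.1). Points with $|P\cap S|\le1$ make no positive contribution to the excess. So (3.1) gives $\operatorname{ex}(S)\le4t+|S|$.

If $|S|$ is odd, remove a line $j\in S$. This lowers the excess by at most the sum of $2|P\cap S|-1$ over the points $P\ni j$ with $|P\cap S|$ even. That sum is at most
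$$3\sum_{P\ni j}(|P\cap S|-1)=3(|S|-1),$$
and the proposition follows. ∎

## 4. Sub-arrangements of large excess

In this section we prove Theorem 1.3. Throughout, $d$ is larger than an absolute constant, every point has multiplicity at most $d/2$, and $t\le c_1(d/\log d)^{3/2}$. The constant $c_1\le1$ will be fixed in §4.5.

### 4.1. The excess as a function on the cube

Identify a set $S\subset[d]$ with the vector $x\in\{\pm1\}^d$ for which $x_j=-1$ exactly when $j\in S$. Put
$$\chi_P=\prod_{j\in P}x_j=(-1)^{|P\cap S|}.$$

Let $M=d/(20\sqrt t)$, so that $M\ge d^{1/4}/20$. Call a point *large* if $|P|\ge M$ and *small* otherwise. For each line $j$ define
$$A_j=\sum_{P\ni j,\ P\text{ large}}\chi_P,\qquad A_j'=\sum_{P\ni j,\ P\text{ small}}\chi_P .$$
Then
$$\operatorname{ex}(S)=\sum_{j\in S}(A_j+A_j').\tag{4.1}$$

We will construct a probability measure on the cube such that, for sufficiently many lines $j$, the function $A_j$ is concentrated around a large value and the event $j\in S$ is not rare. The second condition matters: the empty set maximizes every $A_j$, but has excess zero.

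Write $\mathbb E$ for the uniform average on the cube. Write $f\succeq0$ if all the coefficients of $f$, as a multilinear polynomial in $x$, are nonnegative. This property is preserved by sums, products and exponentials, and it implies $\mathbb Ef\ge0$. This is the mechanism of the first Griffiths inequality [Gr, KS]. Positivity of coefficients also underlies the linear programming bound for codes [MRRW, NS], in which the same loss of $\sqrt{\log}$ occurs.

### 4.2. A test set of lines

Put $\rho=1/(256\log d)$. For a set $\mathcal Q$ of points, let $N(\mathcal Q)$ be the set of lines through at least one of them.

**Lemma 4.1.** *There is a set $C\subset[d]$, of size $k$, with the following properties.*

1. $\rho d/2\le k\le2\rho d$.
2. *Every point lies on at most $0.55k$ lines of $C$.*
3. *At most $k^2/100$ ordered pairs of distinct lines of $C$ meet at small points.*
4. *For every $\mathcal Q\subset\mathcal P$,*
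$$|C\cap N(\mathcal Q)|\le2\rho|N(\mathcal Q)|+3|\mathcal Q|\log d.$$

*Proof.* Include each line in $C$ independently with probability $\rho$. By Chernoff's bound, with probability $1-o(1)$ we have $0.95\rho d\le k\le1.05\rho d$ and $|P\cap C|\le0.52\rho d$ for every $P$. This gives (1) and (2).

At most $tM^2=d^2/400$ ordered pairs of lines meet at small points. By Markov's inequality, with probability at least $1/2$ at most $\rho^2d^2/200$ of these pairs lie in $C$. This gives (3).

For fixed $\mathcal Q$, the expectation of $e^{|C\cap N(\mathcal Q)|}$ is at most $e^{2\rho|N(\mathcal Q)|}$. So (4) fails for $\mathcal Q$ with probability at most $d^{-3|\mathcal Q|}$. The sum over nonempty $\mathcal Q$ is $(1+d^{-3})^t-1=o(1)$. ∎

Fix such a set $C$, and put $a=\sqrt k$. Property (4) lets us pass from the lines of $C$ to the whole arrangement.

**Lemma 4.2.** *Assign a number $\theta_P\in[0,1]$ to each large point, and put $y_j=\sum_{P\ni j}\theta_P$ and $\Theta=\sum_P\theta_P$, with both sums over large points. Then for every $R\subset[d]$,*
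$$\sum_{j\in C}\log\Big(1+\frac{y_j}a\Big)\le4\rho|R|\log d+\frac{4\rho}a\sum_{j\notin R}y_j+\frac{6\log d}a\,\Theta .$$

*Proof.* Given $b\ge a$, form $\mathcal Q$ by including each large point $P$ independently with probability $\theta_P/b$. The probability that $j\in N(\mathcal Q)$ lies between $\frac12\min(1,y_j/b)$ and $\min(1,y_j/b)$. Taking expectations in Lemma 4.1(4) gives
$$\sum_{j\in C}\min(1,y_j/b)\le4\rho\sum_{j=1}^d\min(1,y_j/b)+\frac{6\Theta\log d}b.$$

Integrate against $db/b$ over $[a,\infty)$. The integral of $\min(1,y/b)$ is $\psi(y/a)$, where $\psi(z)=z$ for $z\le1$ and $\psi(z)=1+\log z$ for $z\ge1$. On the left, use $\psi(z)\ge\log(1+z)$. On the right, use $\psi(z)\le z$ for $j\notin R$. For $j\in R$, use $\psi(y_j/a)\le\log d$, which holds because $y_j\le d$ and $a\ge e$. ∎

### 4.3. A weight with large average

Define
$$\Phi=\prod_{j\in C}\Big(1+\frac{A_j}a\Big)^2 .$$
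This function is nonnegative, and $\Phi\succeq0$. Its average is large because most pairs of lines meet at a large point.

**Lemma 4.3.** $\mathbb E\,\Phi\ge e^{k/50}$.

*Proof.* Let $h=\lfloor k/100\rfloor$. We first bound the number of ordered pairs of lines of $C$ that meet at one of $h$ given points. By Lemmas 2.3 and 4.1(2), the points with $|P\cap C|>2\sqrt k$ account for at most $0.55k\cdot\frac32k$ pairs. The others account for at most $4kh$. The total is at most $0.865k^2$.

Now choose ordered pairs $(i_1,j_1),\dots,(i_h,j_h)$ of distinct lines of $C$, one at a time. We require that the $i_s$ be distinct, that the $j_s$ be distinct, and that the points $P_s\supset\{i_s,j_s\}$ be distinct and large. At each step the number of choices is at least
$$k(k-1)-0.865k^2-0.01k^2-2hk\ \ge\ k^2/10 .$$
So there are at least $(k^2/10)^h/h!\ge(10k)^h$ such systems of pairs, disregarding their order.

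Expand
$$\Phi=\prod_{i\in C}\Big(1+\frac{A_i}a\Big)\prod_{j\in C}\Big(1+\frac{A_j}a\Big)$$
into products of the $\chi_P$. Each system determines a term: take $\chi_{P_s}/a$ from factor $i_s$ of the first product and from factor $j_s$ of the second, and take $1$ from all remaining factors. This term is the constant $k^{-h}$.

Since the $P_s$ are distinct, the choices made in the expansion determine the system. All other terms have nonnegative average. Hence $\mathbb E\,\Phi\ge10^h\ge e^{k/50}$. ∎

### 4.4. Concentration

Under the measure proportional to $\Phi$, the mean of $A_j$ could be large because of rare events. We remove this possibility by modifying the measure. The idea of reducing correlations by an inexpensive exponential tilt is familiar in statistical mechanics; compare [El]. Here we need a tilt with nonnegative coefficients, and a variance bound proportional to the mean.

**Proposition 4.4.** *For each $\lambda>0$ there is a probability measure on the cube, supported where $\Phi>0$, with the following properties. Write $\langle\cdot\rangle$ for its expectation, and put $\theta_P=\langle\chi_P\rangle$, $y_j=\langle A_j\rangle$ and $\Theta=\sum_{P\text{ large}}\theta_P$.*

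1. $0\le\theta_P\le1$ *for every point $P$.*
2. $\langle(A_j-y_j)^2\rangle\le(y_j+1)/\lambda$ *for every line $j$.*
3. $\langle\max(0,-A_j')\rangle\le1/\lambda$ *for every line $j$.*
4. $\displaystyle\log\mathbb E\,\Phi+\tfrac12\sum_{j=1}^d\langle x_j\rangle^2\le\langle\log\Phi\rangle+\lambda t+\lambda\Theta\log(d+1).$

*Proof.* For a vector $\beta$ of nonnegative numbers indexed by the large points, put
$$W_\beta=\Phi\exp\Big(\lambda\sum_{P\text{ small}}\chi_P+\sum_{P\text{ large}}\beta_P\chi_P\Big),\qquad Z(\beta)=\mathbb E\,W_\beta .$$
Then $W_\beta-\Phi\succeq0$, so $W_\beta\succeq0$ and $Z(\beta)\ge\mathbb E\,\Phi$.

Let $\gamma(s)=(\lambda e^{s/\lambda}-s)/d$, and choose $\beta\ge0$ to maximize
$$F(\beta)=\log Z(\beta)-\sum_{P\text{ large}}\gamma(\beta_P).$$
A maximum exists because $\log Z$ grows at most linearly. We use the measure proportional to $W_\beta$ for this $\beta$.

Property (1) follows from $W_\beta\chi_P\succeq0$.

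For (2), note that $\partial F/\partial\beta_P=\theta_P-\gamma'(\beta_P)$. This derivative vanishes if $\beta_P>0$. If $\beta_P=0$, it is nonpositive by maximality, and it equals $\theta_P\ge0$ because $\gamma'(0)=0$. So it vanishes in both cases. Thus $\theta_P=(e^{\beta_P/\lambda}-1)/d$, and
$$\beta_P\le\lambda\log(d+1),\qquad\gamma''(\beta_P)=\frac{\theta_P+1/d}\lambda.\tag{4.2}$$

Now increase $\beta_P$ by $s\ge0$ for all the large points on the line $j$. The first derivative of $F$ at $s=0$ vanishes, so its second derivative is nonpositive. The second derivative of $\log Z$ is the variance of $A_j$. Hence
$$\langle(A_j-y_j)^2\rangle\le\sum_{P\ni j,\ P\text{ large}}\gamma''(\beta_P)\le\frac{y_j+1}\lambda.$$

For (3), put $W'=W_\beta e^{-\lambda A_j'}$. Then $W'\succeq0$, and so
$$W_\beta-W'=W'(e^{\lambda A_j'}-1)\succeq0.$$
It follows that $\langle e^{-\lambda A_j'}\rangle\le1$. Now use the inequality $\max(0,-u)\le e^{-\lambda u}/\lambda$.

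For (4), the relative entropy of our measure with respect to the uniform measure is
$$D=\langle\log\Phi\rangle+\lambda\sum_{P\text{ small}}\theta_P+\sum_{P\text{ large}}\beta_P\theta_P-\log Z(\beta).$$
By subadditivity of entropy and Pinsker's inequality, $D\ge\frac12\sum_j\langle x_j\rangle^2$. Combine this with $Z(\beta)\ge\mathbb E\,\Phi$ and (4.2). ∎

### 4.5. Proof of Theorem 1.3

Since $k\ge d/(512\log d)$, we may fix $c_1$ so small that
$$t\le10^{-8}k^{3/2}.\tag{4.3}$$
Put $K=10^5$, and apply Proposition 4.4 with $\lambda=K/a$. Define
$$R=\{j:\langle x_j\rangle>1/2\},\qquad Y=\sum_{j\notin R}y_j .$$
We show that $Y$ is large, and then that it controls the average excess.

**A lower bound for $Y$.** Proposition 4.4(2) gives
$$\langle|A_j|\rangle\le y_j+\sqrt{(y_j+1)/\lambda}\le2y_j+1+1/\lambda.$$
By concavity of the logarithm,
$$\langle\log\Phi\rangle\le2\sum_{j\in C}\log\Big(1+\frac{\langle|A_j|\rangle}a\Big)\le4\sum_{j\in C}\log\Big(1+\frac{y_j}a\Big)+2a+\frac{2k}K .$$
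Apply Lemma 4.2, noting that $16\rho\log d=1/16$. We obtain
$$\langle\log\Phi\rangle\le\frac{|R|}{16}+\frac{16\rho}aY+\frac{24\log d}a\Theta+2a+\frac{2k}K .$$

Insert this in Proposition 4.4(4). By Lemma 4.3, the left side of that inequality is at least $k/50+|R|/8$. By (4.3), $\lambda t\le k/1000$. Therefore
$$\frac k{50}+\frac{|R|}{16}\le\frac{16\rho}aY+\frac{2K\log d}a\Theta+2a+\frac{2k}K+\frac k{1000}.\tag{4.4}$$

It remains to bound $\Theta$. A line contains at most $(d-1)/(M-1)\le2d/M$ large points, so $y_j\le2d/M$. Hence
$$M\Theta\le\sum_{j=1}^dy_j\le Y+\frac{2d}M|R|,\qquad\text{that is,}\qquad\Theta\le\frac YM+\frac{800\,t}d|R| .$$
Since $M\ge d^{1/4}/20$, we have $2K\log d/M\le\rho$ for large $d$. By (4.3) and $k\le d/(128\log d)$, we also have
$$\frac{2K\log d}a\cdot\frac{800\,t}d\le\frac{1.6\,k\log d}d<\frac1{16}.$$
Thus the term of (4.4) involving $\Theta$ is at most $\rho Y/a+|R|/16$. The terms in $|R|$ cancel, and for large $d$ we are left with $17\rho Y/a\ge0.018k$. Since $k\ge\rho d/2$, this gives
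$$Y\ge\frac{ad}{2000}.\tag{4.5}$$

**The average excess.** Let $z_j=(1-\langle x_j\rangle)/2$ be the probability that $j\in S$. By the Cauchy–Schwarz inequality and Proposition 4.4(2),
$$\langle\mathbf 1_{j\in S}\,A_j\rangle\ \ge\ z_jy_j-\sqrt{\frac{z_j(y_j+1)}\lambda}\ \ge\ \frac{z_jy_j}2-\frac12-\frac1{2\lambda}.$$
By Proposition 4.4(3), $\langle\mathbf 1_{j\in S}\,A_j'\rangle\ge-1/\lambda$.

Every $y_j$ is nonnegative, and $z_j\ge1/4$ for $j\notin R$. Summing over $j$ and using (4.1) and (4.5), we find
$$\langle\operatorname{ex}(S)\rangle\ \ge\ \frac Y8-\frac d2-\frac{3ad}{2K}\ \ge\ \frac{ad}{30000}$$
for large $d$. Some set $S$ has at least this excess. Since $a\ge\sqrt{d/(512\log d)}$, the theorem follows. ∎

## 5. Non-realizable line arrangements

### 5.1. Arrangements with few points

*Proof of Theorem 1.1.* By decreasing $c$, we may assume that $d$ is large. If $m\ge d/2$, the result follows from Lemma 2.4.

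Otherwise, suppose that $t\le c_1(d/\log d)^{3/2}$. Theorem 1.3 and Proposition 3.1 give
$$c_2\,\frac{d^{3/2}}{\sqrt{\log d}}\ \le\ 4c_1\Big(\frac d{\log d}\Big)^{3/2}+4d,$$
which is false for large $d$. So $t>c_1(d/\log d)^{3/2}$, and this implies the stated bound. ∎

### 5.2. Finite projective planes

*Proof of Corollary 1.2.* For a set of lines in a plane of order $q$, both $d$ and $t$ are at most $q^2+q+1$, and $m\le q+1$. We may assume that $d\ge2q+2$, so that $d-m\ge d/2$. Theorem 1.1 gives
$$\frac c2\Big(\frac d{\log d}\Big)^{3/2}\le q^2+q+1.$$
Since $\log d\le3\log q$, we get $d=O(q^{4/3}\log q)$. ∎

The plane need not be Desarguesian, and no particular sub-arrangement needs to be retained.

## 6. The limit of the obstruction

The arrangements in Theorem 1.4 are obtained by inflating a transversal design, with independent random signs in each block.

*Proof of Theorem 1.4.* Let $p$ be a large prime. The lines are the triples
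$$(g,\alpha,i)\in\mathbb F_p\times\mathbb F_{p^2}\times\{1,\dots,(p-1)/2\},$$
so that $d=p^3(p-1)/2$. For each $g$, the lines with first coordinate $g$ form a point, of multiplicity $d/p$.

Choose independent uniform signs $\varepsilon_{u,v,g,i}$, where $u,v\in\mathbb F_{p^2}$. For $w=(w_0,w_1)\in\mathbb F_p^2$, put
$$B_{u,v,w}=\{(g,\,u+vg,\,i):\ \varepsilon_{u,v,g,i}\,i=w_0+w_1g\ \text{ in }\mathbb F_p\}.$$
Each of these $p^6$ sets contains at most one line for each $g$. Two lines with different first coordinates determine first $(u,v)$ and then $w$, so they lie in exactly one of the sets. We obtain an arrangement by adding, as points, those sets that have at least two elements.

**A moment estimate.** Fix a set $S$ of lines and a pair $(u,v)$. Put
$$m_w=|B_{u,v,w}\cap S|,\qquad Z_{u,v}=\sum_w(-1)^{m_w}m_w.$$
Let $N_w$ be the set of pairs $(g,i)$ such that $(g,u+vg,i)\in S$ and $w_0+w_1g=\pm i$. Then $|N_w|\le p$, and $m_w$ is a sum of independent fair bits indexed by $N_w$. The bit indexed by $(g,i)$ depends only on $\varepsilon_{u,v,g,i}$. If $w'\ne\pm w$, then $|N_w\cap N_{w'}|\le2$, since each equation $w_0+w_1g=\pm(w_0'+w_1'g)$ has at most one solution.

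Let $r\ge2$ be even. The indices with $|N_w|<2r$ contribute at most $2rp^2$ to $|Z_{u,v}|$. Divide the remaining indices into two classes, neither of which contains a pair $\pm w$. Let $U$ be the part of $Z_{u,v}$ coming from one class, and expand $U^r$.

If an index $w$ occurs exactly once in a term, then at least $2r-2(r-1)=2$ elements of $N_w$ play no part in the other factors. Averaging over the two corresponding signs gives zero, because
$$n-2(n+1)+(n+2)=0.$$
The other terms involve at most $r/2$ distinct indices. There are at most $p^r(r/2)^r$ of them, and each has absolute value at most $p^r$. Thus $\|U\|_r\le rp^2/2$, and $\|Z_{u,v}\|_r\le3rp^2$. It follows that
$$\mathbb E\exp\Big(\frac{Z_{u,v}}{20p^2}\Big)\le2\,\mathbb E\cosh\Big(\frac{Z_{u,v}}{20p^2}\Big)\le2\sum_{r\ge0\text{ even}}\Big(\frac{3e}{20}\Big)^r<e,$$
where the expectation is now over the signs.

**Choosing the signs.** The $p^4$ variables $Z_{u,v}$ are independent. Their sum therefore exceeds $40p^6$ with probability at most $e^{-p^4}<2^{-d}$. So there is a choice of signs for which the sum is at most $40p^6$ for every $S$.

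The $p$ points of multiplicity $d/p$ contribute at most $d$ to the excess. Discarding the sets $B_{u,v,w}$ of size at most one adds at most $p^6$. Hence every set of lines has excess at most $42p^6$.

**Adding double points.** Replacing a point of multiplicity $n\ge3$ by $\binom n2$ double points raises the excess of any set by at most $2\binom n2+n\le3\binom n2$. Do this to points of the form $B_{u,v,w}$, one at a time, until the number $N$ of new double points satisfies $42p^6\le N\le43p^6$. This is possible because each step creates at most $p^2$ double points, while the available points account for $(1+o(1))p^8/8$ pairs of lines.

The resulting arrangement has $N\le t\le45p^6=O(d^{3/2})$, and its largest multiplicity is $d/p$. Every set of lines in it has excess at most $42p^6+3N\le4t$. ∎
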